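\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\lb}{\overline{\ell}}

\begin{document}

\title{Rigidity of the diameter in small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a $d$-dimensional lattice with $B=pL^d$ random shortcuts, shortest paths saturate near $\xi\log B$, where $\xi\sim p^{-1/d}$, and the distance between two remote sites fluctuates on the scale $\xi$. We prove that for $d\ge2$ the largest distance, the diameter, is far more rigid. Uniformly in $0<p\le1$, we locate it up to rounding and an error $O(\xi\log\log B/(\log B)^{1-1/d})$. At fixed $p$ it therefore takes one of two consecutive values, with probability tending to one. For $p\to0$ it exceeds the mean distance by $\xi[2R-(d-1)\log R+\log (d-1)!+1-\gamma+o(1)]$, where $R\simeq(d!\log B)^{1/d}$ is explicit and $\gamma$ is Euler's constant.
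\end{abstract}

\maketitle

Two numbers summarise how far apart the sites of a network are. Let $\ell(x,y)$ be the least number of links on a path from $x$ to $y$, and let $\av{\cdot}$ denote the disorder average. The \emph{mean distance} is $\lb=N^{-2}\sum_{x,y}\av{\ell(x,y)}$, and the \emph{diameter} of a sample is $D=\max_{x,y}\ell(x,y)$. Both are proportional to $L$ on a regular lattice of $N=L^d$ sites. A small-world network~\cite{WS,NW} is obtained by adding about $B=pN$ shortcuts between random sites, and once $B$ is large its distances grow only logarithmically with $L$.

Argollo de Menezes, Moukarzel and Penna (AMP)~\cite{AMP} described this change as a first-order transition at $p=0$. Following Refs.~\cite{BA,NW} they wrote $\lb\sim Lf(L/L^*)$, and obtained $L^*\sim p^{-1/d}$ by rescaling and by simulation. They also argued (see also Ref.~\cite{M}) that the distance between two sites follows their lattice separation up to a length $r_c\sim p^{-1/d}\log(p^{1/d}L)$, and saturates there.

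For a \emph{typical} pair of sites this picture has since been made rigorous. Barbour and Reinert (BR) found the limit law of the distance for a continuum model in any dimension~\cite{BR1,BR3}, and for the discrete ring~\cite{BR2}. The law is expressed through the limit $W$ of a branching process, and its width is of order $p^{-1/d}$. Rings with random bond lengths were treated in Ref.~\cite{KV}.

Much less is known about $D$, which decides when saturation holds for \emph{all} pairs at once. Chatterjee and Durrett~\cite{CD} and BR~\cite{BR3} estimated the time needed to cover the whole space from one source, and BR showed that the lower tail of $W$ is thinner than any power. But the diameter is set by events of probability about $B^{-2}$, far below the additive errors in the known laws for typical distances. Precise results exist for other graphs, such as random regular graphs~\cite{BF} and a ring with a random matching~\cite{BC}. For Erd\H{o}s--R\'enyi graphs of fixed mean degree, Riordan and Wormald (RW)~\cite{RW} found the diameter up to $O(1)$ and showed that it is \emph{not} concentrated on a bounded number of values. We know of no determination of $D$ to within $O(p^{-1/d})$ for small worlds with $d\ge2$.

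In this Letter we determine $D$ to within $o(p^{-1/d})$, apart from rounding to an integer, for all $d\ge2$ and all $p\le1$ with $B\to\infty$. The branching process is the lattice version of that of BR. From RW we take the plan of comparing neighbourhoods with trees through likelihood ratios, and of looking for the diameter between sites whose neighbourhoods grow unusually slowly.

We work on the torus of side $L$, with lattice distance $|x-y|$. Each pair of distinct sites receives an independent Poisson number of shortcuts with mean $\rho/N$, where $\rho=2p$. All links have length one. Limits are taken as $B\to\infty$, uniformly in $0<p\le1$. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d$ unless an index shows otherwise. Define $\lambda=1/\xi$ and an effective size $n$ by
\begin{equation}
\rho\,e^{-\lambda}\coth^d(\lambda/2)=1,\qquad
n=\rho N e^{-\lambda}(1-e^{-\lambda})\Big(1+\frac{d}{\sinh\lambda}\Big).
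\label{lam}
\end{equation}
Then $\lambda\asymp p^{1/d}$ and $n\asymp B\asymp N\lambda^d$. We also put
\begin{equation}
H=\log n,\quad \omega=\frac{2^d\rho}{d!\,\lambda^d}=\frac{1+O(\lambda)}{d!},\quad
R=\Big(\frac H\omega\Big)^{1/d},\quad \theta=\frac{dH}{R},\quad \eta=\frac{\log H}{\theta}.
\end{equation}
Note that $\omega\asymp1$, $\theta\asymp H^{1-1/d}$ and $\eta\to0$.

In the branching process, an individual has for each $v\in\mathbb Z^d$ an independent Poisson$(\rho)$ number of children at age $|v|+1$. Let $W^{(g)}$ be the sum of $e^{-\lambda b}$ over generation $g$, where $b$ is the birth time, and let $W=\lim_gW^{(g)}$. Write $W'$ for an independent copy. The lower tail of $W$ is described by
\begin{equation}
h(u)=-\log\av{\exp(-e^uW)},\qquad J(a)=\sup_u\,[h(u)-e^{u-a}].
\end{equation}
Let $a_*$ solve $J(a_*)=H$, and set
\begin{equation}
\tau=\max_{0\le a,a'\le a_*}\Big\{a+a'+\log\big[2H-J(a)-J(a')\big]\Big\}.
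\label{tau}
\end{equation}

Our main result is the following. \emph{For every $K$ there is a $C_K$ such that, for large $B$ and with probability at least $1-H^{-K}$,}
\begin{equation}
\big\lceil\xi(H+\tau-C_K\eta)\big\rceil\;\le\; D\;\le\;\big\lceil\xi(H+\tau+C_K\eta)\big\rceil .
\label{main}
\end{equation}
\emph{On the same event,}
\begin{equation}
\frac{D-\lb}{\xi}=2R-(d-1)\log R+\log (d-1)!+1-\gamma+O_K(\varepsilon),
\qquad \varepsilon=\lambda+\frac{\log^2R}{R}.
\label{gap}
\end{equation}
In two dimensions, for example, as $p\to0$ and $B\to\infty$ at any relative rate,
\[
D-\lb=\sqrt{(\log B)/p}-\xi\big[\tfrac12\log(2\log B)-1+\gamma+o(1)\big].
\]

The two sides of Eq.~(\ref{main}) differ by at most one when $p\gg(\log\log L)^d/(\log L)^{d-1}$, so $D$ is then concentrated on two consecutive values. At fixed $p$, the quantity $\tau$ is nondecreasing in $H$. The two sides can therefore straddle a given integer only on an interval of $H$ of length $O_K(\eta)$. Hence $D$ is concentrated on a \emph{single} value for all $L$ outside a set of logarithmic density zero.

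Along the way we obtain the law of one distance with a small \emph{relative} error. \emph{If $t$ is an integer with $|\lambda t-H|\le H^{2/3}$, and $|x-y|>t$, then for every $K$}
\begin{equation}
\Pb[\ell(x,y)>t]=\big(1+O(n^{-c})\big)\av{\exp(-WW'e^{\lambda t}/n)}+O_K(n^{-K}).
\label{tail}
\end{equation}
For $|x-y|\le t$ the probability is of course zero. The form of this law is due to BR. What is new is its validity down to any inverse power of $n$.

Before the proofs, let us describe informally where Eq.~(\ref{gap}) comes from. A ball of radius $\xi R$ holds about $H$ shortcut ends on average, so the largest empty balls have about this radius. Starting and finishing at the centres of two of them costs $2\xi R$. Around such a ball, however, a layer of thickness $\xi$ holds about $\theta$ ends. So many exits make the escape nearly deterministic, and shorten it by $\xi\log\theta$ at each end. One of these two terms is recovered by choosing the worst among the many pairs of nearly maximal balls. Nothing below relies on this description.

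We begin the proofs with the branching process. The mean number $m_k$ of children at age $k\ge1$ satisfies $m_k\asymp\lambda(\lambda k)^{d-1}$, and
\[
\hat m(s)=\sum_km_ke^{-sk}=\rho e^{-s}\coth^d(s/2),\qquad \hat m(\lambda)=1 .
\]
Since $\lambda$ is bounded, it follows that
\begin{align}
&\hat m(\sigma\lambda)\le1-c &&(\sigma\ge21/20),\label{sub}\\
&ce^{-\sigma\lambda j}\le\sum_{k>j}m_ke^{-\sigma\lambda k}\le C(1+\lambda j)^{d-1}e^{-\sigma\lambda j}&&(\tfrac12\le\sigma\le2,\ j\ge0).\label{sums}
\end{align}
The sequence $W^{(g)}$ is a martingale of mean one, and the $j$th cumulant of $W^{(g+1)}$ is $\hat m(j\lambda)\av{(W^{(g)})^j}$. A $j$th moment is the $j$th cumulant plus a polynomial in lower moments. By Eq.~(\ref{sub}) and induction on $j$, every moment is therefore bounded uniformly in $g$ and $p$. Thus $W$ has mean one and bounded moments, and $\Pb(W\ge1/2)\ge c$.

Decomposing $W$ over the first generation gives
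\begin{equation}
h(u)=\sum_km_k\av{1-\exp(-e^{u-\lambda k}W)}.
\label{heq}
\end{equation}
We estimate the lower tail by Cram\'er's method of tilting. When the law of $W$ is reweighted by $\exp(-e^uW)$, the variable $e^uW$ is infinitely divisible with positive jumps. Its cumulants are
\[
\kappa_j(u)=\sum_km_k\av{\psi_j(u-\lambda k+\log W)},\qquad\psi_j(y)=\exp(jy-e^y).
\]
For $j\le3$ the sum $\sum_km_k\psi_j(s-\lambda k)$ is at most $C(1+s_+)^{d-1}$, and it is at least $cs^{d-1}$ for $s\ge C$. Hence $\kappa_j(u)\asymp u^{d-1}$ for large $u$. In particular $h'=\kappa_1\asymp u^{d-1}$ and $h\asymp u^d$.

For $a\le0$ we have $J(a)=0$. For $a>0$ the supremum defining $J$ is attained where the tilted mean $e^{-u}h'(u)$ equals $e^{-a}$. This mean decreases strictly from $1$ to $0$, so the point $u$ is unique and increases with $a$. For large $a$,
\begin{equation}
u=a+(d-1)\log a+O(1),\qquad J'(a)=h'(u)\asymp a^{d-1},\qquad J(a)=h(u)-h'(u).
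\label{Jp}
\end{equation}
We claim that
\begin{equation}
\Pb(W\le e^{-a})\le e^{-J(a)},\qquad
\Pb(1-Ca^{1-d}\le e^aW\le1)\ge c\,a^{(1-d)/2}e^{-J(a)},
\label{Wtail}
\end{equation}
the second bound holding for large $a$. The first is Chernoff's bound. For the second we use the Berry--Esseen theorem~\cite{F}, after splitting $e^uW$ into many independent summands. It shows that the tilted distribution function differs from a Gaussian one by at most $C\kappa_3/\kappa_2^{3/2}\le C\kappa_2^{-1/2}$. For a large constant $K_0$, the interval $[\kappa_1-K_0,\kappa_1]$ therefore has tilted probability at least $c\kappa_2^{-1/2}$. Removing the tilt multiplies this by at least $e^{\kappa_1-K_0-h(u)}=e^{-K_0-J(a)}$.

We can now evaluate $\tau$. Let $V=\log\mathcal E-\log W$, with $\mathcal E$ an independent unit exponential. Then $\Pb(V>u)=e^{-h(u)}$ and $\Pb(V\le u)\le e^u$, so all moments of $V$ are bounded. Equation~(\ref{heq}) reads $h(u)=\av{\Phi(u-V)}$, where
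\[
\Phi(s)=\sum_{\lambda k\le s}m_k=\omega s_+^d+O\big(\lambda(1+|s|)^{d-1}\big)
\]
by counting lattice points. Thus
\begin{equation}
h(u)=\omega u^d-d\omega\av Vu^{d-1}+O(\lambda u^{d-1}+u^{d-2}),\qquad J(a)=(1+o(1))\,\omega a^d .
\label{hexp}
\end{equation}
For $u=R+O(\log R)$ this gives $h(u)=H+\theta[u-R-\av V+O(\varepsilon)]$. For $a=R+O(\log R)$ the maximiser in $J$ is $u=a+\log\theta+y$ with $y=O(1)$, by Eq.~(\ref{Jp}). Since $\max_y(y-e^y)=-1$, we find
\begin{equation}
J(a)=H+\theta[a-a_*+O(\varepsilon)],\qquad a_*=R+\av V+1-\log\theta+O(\varepsilon).
\label{Jexp}
\end{equation}

In Eq.~(\ref{tau}) put $s=2a_*-a-a'$. By Eq.~(\ref{Jp}), the quantity $2H-J(a)-J(a')$ is always at most $C\theta s$, and it is at least $c\theta s$ when $s\le a_*/2$. Comparison with $s=1$ shows that every maximiser satisfies
\begin{equation}
s\asymp1,\qquad e^{\tau-a-a'}=2H-J(a)-J(a')\asymp\theta .
\label{opt}
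\end{equation}
For $s\asymp1$ the expression being maximised equals $2a_*+\log\theta+\log s-s+O(\varepsilon)$. Therefore
\begin{equation}
\tau=2R-\log\theta+2\av V+1+O(\varepsilon).
\label{tauexp}
\end{equation}

Two more facts about the branching process are needed. Call a quantity \emph{negligible} if it is $O_K(n^{-K})$ for every $K$. Let $r=\lfloor\xi H/30\rfloor$. The conditional mean of $W$, given all births up to time $r$, is
\begin{equation}
W_r=\sum_{z:\,b(z)\le r}\ \sum_{k>r-b(z)}m_ke^{-\lambda(b(z)+k)},
\label{Wr}
\end{equation}
where $z$ runs over individuals. Given these births, $W$ is a Poisson sum whose $j$th cumulant is at most $C_je^{-(j-1)\lambda r}W_r$. Hence $\av{(W-W_r)^{2j}}\le C_jn^{-j/30}$, and $|W-W_r|>n^{-1/100}$ has negligible probability. So does $W<\exp(-H^{2/3})$, by Eq.~(\ref{Wtail}) and because $d\ge2$. The first fact follows: outside an event of negligible probability,
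\begin{equation}
|W_r/W-1|\le n^{-1/200}\qquad\hbox{and}\qquad W_r\le n^{1/90}.
\label{close}
\end{equation}

The second fact is a renewal estimate that is uniform in $p$. Let $U(l)$ be the sum of $m_{k_1}\cdots m_{k_j}$ over all $j\ge0$ and all $k_1+\dots+k_j\le l$. Then for every integer $l$,
\begin{equation}
U(l)=Ae^{\lambda l}+O(e^{(1-c)\lambda l}),\qquad A=\rho Ne^{-\lambda}/n\asymp1 .
\label{ren}
\end{equation}
For $l<0$ this is clear, since $U(l)=0$. For $l\ge0$, Cauchy's formula gives
\[
U(l)=1+\frac1{2\pi i}\int_{2\lambda-i\pi}^{2\lambda+i\pi}\frac{e^{sl}\,\hat m(s)\,ds}{(1-e^{-s})(1-\hat m(s))}.
\]
Put $s=\lambda\zeta$, with $\frac12\le\mathrm{Re}\,\zeta\le2$ and $|\mathrm{Im}\,\zeta|\le\pi/\lambda$. In this region $|\hat m(\lambda\zeta)|\le C|\zeta|^{-d}$. The function $\hat m(\lambda\zeta)$ extends continuously to $\lambda=0$, where it equals $\zeta^{-d}$. For each $\lambda\ge0$, the only root of $\hat m(\lambda\zeta)=1$ with $\mathrm{Re}\,\zeta\ge1$ is the simple root $\zeta=1$; for $\lambda>0$ this holds because $m_1>0$. By compactness there is a $c$ such that no other root has $\mathrm{Re}\,\zeta\ge1-c$, and $|1-\hat m|$ is bounded below on the line $\mathrm{Re}\,\zeta=1-c$. Move the contour to that line; the horizontal pieces cancel by periodicity. The residue is $Ae^{\lambda l}$, because $-\hat m'(\lambda)=1+d/\sinh\lambda$. The remaining integrand, as a function of $\zeta$, is $O(e^{(1-c)\lambda l}|\zeta|^{-d-1})$. This proves Eq.~(\ref{ren}).

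We now turn to the network. Fix an integer $t$ with $|\lambda t-H|\le H^{2/3}$, and note that $t^d/N\le CH^d/n$. Take at most four sites, the \emph{roots}, at mutual lattice distances greater than $t$. We explore around them as follows. The roots are \emph{centres} with birth time $b=0$. For $s=0,\dots,r-1$, we \emph{examine} in a fixed order each site $v$ with $b(z)+|v-z|=s$ for some centre $z$. This means that we reveal, one at a time, the shortcuts from $v$ to sites not yet examined. A shortcut is \emph{accepted} if its far end lies at lattice distance greater than $t$ from all existing centres. That end then becomes a centre, a child of $z$ born at time $s+1$. The exploration is \emph{clean} if every revealed shortcut is accepted. In that case it is ordinary breadth-first search, and each root has the tree it would have if explored alone.

The \emph{shape} $\mathcal S$ of the exploration records the family trees and the displacements $v-z$ of the accepted shortcuts. Let $M_x$ be the sum (\ref{Wr}) over the tree of the root $x$. By Eq.~(\ref{sums}) this tree has at most $Ce^{\lambda r}M_x$ centres. Call a shape \emph{small} if all $M_x\le n^{1/90}$. It then has at most $n^{1/20}$ centres.

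Let $\Pb_0$ be the law of the shape for independent branching processes. Under $\Pb_0$ the $M_x$ are independent copies of $W_r$. We claim that for every small shape
\begin{equation}
(1-n^{-1/2})\Pb_0(\mathcal S)\le\Pb(\mathcal S,\hbox{clean})\le\Pb(\mathcal S)\le(1+n^{-1/2})\Pb_0(\mathcal S),
\label{shape}
\end{equation}
so that $\Pb(\mathcal S,\hbox{not clean})\le2n^{-1/2}\Pb_0(\mathcal S)$.

Indeed, examining a site amounts to making a Poisson$(\rho)$ number of trials with uniform targets, and discarding those that hit examined sites. While there are at most $n^{1/20}$ centres, a trial fails to be accepted with conditional probability at most $\delta=n^{-9/10}$. The probability of exactly $j$ acceptances is then at most
\[
\sum_{i\ge0}e^{-\rho}\frac{\rho^{j+i}}{(j+i)!}\binom{j+i}{i}\delta^i=e^{\rho\delta}\,e^{-\rho}\frac{\rho^j}{j!}.
\]
The probability of exactly $j$ trials, all accepted, is at least $(1-\delta)^je^{-\rho}\rho^j/j!$. Multiplying over the examined sites, of which there are at most $Cn^{1/20}H^d/\rho$, gives Eq.~(\ref{shape}). Moreover, attaching independent trees to the failed trials embeds the exploration in the branching processes. By Eq.~(\ref{close}), shapes that are not small have negligible total probability.

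The central step is to estimate the chance that two explored trees are \emph{not} joined by a short path. Condition on the whole outcome of an exploration with a small shape, and write
\[
\mu_{xy}=M_xM_ye^{\lambda t}/n .
\]
We shall show that, for any set $\mathcal P$ of one or two different unordered pairs of roots,
\begin{equation}
\Pb\big[\ell(x,y)>t\hbox{ for all }\{x,y\}\in\mathcal P\;\big|\;\hbox{outcome}\big]\le\exp\Big[-(1-n^{-c})\sum_{\mathcal P}\mu_{xy}\Big].
\label{up}
\end{equation}
If there are only two roots and the exploration is clean, we shall also show that
\begin{equation}
\Pb[\ell(x,y)>t\mid\hbox{outcome}]\ge\exp[-(1+n^{-c})\mu_{xy}].
\label{low}
\end{equation}
Under the conditioning, pairs of unexamined sites still carry shortcuts independently, each with probability $q=1-e^{-\rho/N}$.

A \emph{route} from $x$ to $y$ is a sequence $(z;v_1,w_1,\dots,v_j,w_j;z')$ with $j\ge1$. Here $z$ and $z'$ are centres of the trees of $x$ and $y$, and we require
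\begin{gather*}
b(z)+|v_1-z|\ge r,\qquad b(z')+|w_j-z'|\ge r,\\
b(z)+|v_1-z|+j+\sum_{i<j}|v_{i+1}-w_i|+|w_j-z'|+b(z')\le t .
\end{gather*}
The last sum is the \emph{length} of the route, and the $j+1$ lattice distances in it are its \emph{legs}. The route is \emph{open} if every pair $\{v_i,w_i\}$ carries a shortcut, in which case $\ell(x,y)\le t$. Give the route the weight $(\rho/N)^j$. For given leg vectors the sites $w_1,\dots,w_{j-1}$ are free, so the total weight is
\begin{equation}
\frac1{\rho N}\sum_{z,z'}\ \sum_{k>r-b(z)}\ \sum_{k'>r-b(z')}m_km_{k'}\,U\big(t+1-b(z)-k-b(z')-k'\big)=\big(1+O(n^{-c})\big)\mu_{xy}.
\label{weight}
\end{equation}
The main term of Eq.~(\ref{ren}) gives exactly $\mu_{xy}$. By Eq.~(\ref{sums}) and the bound on the number of centres, the error term contributes a fraction at most $CH^{2d}e^{-c\lambda(t-2r)}$.

Suppose there are two roots, the exploration is clean, and $\ell(x,y)\le t$. Remove the first $r$ and the last $r$ steps of a shortest path. What remains visits only unexamined sites. It contains a shortcut, since centres of different trees are more than $t$ apart on the lattice. Its shortcuts thus form an open route on distinct unexamined pairs. By Harris' inequality~\cite{Ha}, decreasing events in a product space are positively correlated. The probability that no such route is open is therefore at least $\prod(1-q^j)\ge\exp[-\sum q^j/(1-q)]$. With Eq.~(\ref{weight}) and $q\le C/n$, this proves Eq.~(\ref{low}).

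For Eq.~(\ref{up}) we keep only \emph{regular} routes. These have $j\le H^2$, all legs at most $t/5$, and $w_1,\dots,w_{j-1}$ more than $t$ away from each other and from all centres. A regular route uses distinct unexamined sites, and is open with probability $q^j=(1+O(H^2/n))(\rho/N)^j$.

The other routes carry little weight. With $\sigma=21/20$, bound the indicator of the length constraint by $e^{\sigma\lambda(t-\mathrm{length})}$. The sum over routes then factorises into $Ce^{\sigma\lambda t}/n$, end factors at most $M_x$ and $M_y$, and a factor $\hat m(\sigma\lambda)\le1-c$ for each inner leg. Forcing a leg to exceed $t/5$ multiplies the bound on its factor by at most $n^{1/30-1/5+o(1)}$, by Eq.~(\ref{sums}). Routes with a long leg, or with $j>H^2$, thus have total weight at most
\[
\mu_{xy}\,n^{1/20+o(1)}\big[n^{1/30-1/5}+(1-c)^{H^2}\big]\le\mu_{xy}\,n^{-1/10}.
\]
Among the rest, for given legs, the fraction of choices of $w_1,\dots,w_{j-1}$ that violate the separation is at most $CH^2(H^2+n^{1/20})t^d/N\le n^{-1/2}$. Hence the mean number of open regular routes for the pairs in $\mathcal P$ is $\Lambda=(1+O(n^{-c}))\sum_{\mathcal P}\mu_{xy}$.

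Janson's inequality (Ref.~\cite{JLR}, Theorem 2.18) states that none of them is open with probability at most $\exp(-\Lambda^2/\Delta)$. Here $\Delta$ is the probability that two routes are both open, summed over ordered pairs of routes that share a shortcut, including equal ones. To bound $\Delta$, fix a regular route $\Gamma$. Its sites fall into the groups $\{v_1\},\{w_1,v_2\},\dots,\{w_j\}$, and sites of different groups are more than $3t/5$ apart.

Let $\Gamma'\ne\Gamma$ be a regular route that shares a shortcut with $\Gamma$. Cut it into maximal runs of shared shortcuts and of new shortcuts, and let $g$ be the number of new runs. No leg of $\Gamma'$ can join two different groups. Each shared run is therefore a stretch of $\Gamma$, traversed in one of two directions, and can be chosen in at most $2H^4$ ways. Only the two end groups lie within $t/5$ of a centre, so $g=0$ would force $\Gamma'=\Gamma$. Thus $g\ge1$.

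Once the shared runs are chosen, a new run with its adjoining legs connects two given sites, or a tree and a given site. As in Eq.~(\ref{weight}), such runs of length at most $l$ have total weight at most $Ce^{\lambda l}/n$. With the factor $e^{-\sigma\lambda\cdot\mathrm{length}}$ inserted, their total weight over all lengths is at most $C/n$. Both bounds are multiplied by at most $n^{1/90}$ when one end is a tree.

If $g=1$, one end of $\Gamma'$ is shared, and at least $r$ of its length is used before or after the new run. The sum over such $\Gamma'$ of the probability of their new shortcuts is at most
\[
CH^8n^{1/90}e^{\lambda(t-r)}/n\le n^{-1/50}.
\]
For $g\ge2$ the same sum is at most
\[
Ce^{\sigma\lambda t}n^{1/45}\sum_{g\ge2}(2H^4)^{g+1}(C/n)^g\le n^{-1/2}.
\]
Hence $\Delta\le(1+2n^{-1/50})\Lambda$, and Eq.~(\ref{up}) follows.

Equation~(\ref{tail}) is now immediate. Average Eqs.~(\ref{up}) and (\ref{low}) using Eq.~(\ref{shape}), and replace $W_r$ by $W$ using Eq.~(\ref{close}). Where $WW'e^{\lambda t}/n\le H^2$, all the corrections amount to a factor $1+O(n^{-c})$. Elsewhere the contribution is negligible.

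The mean distance follows too. The average in Eq.~(\ref{tail}) equals $\Pb[\xi(H+G)>t]$, where $G=V-\log W'$ has mean $2\av V+\gamma$. At the lower end of the allowed range of $t$ this probability is $1-O(\exp(-H^{2/3}))$, and at the upper end it is negligible. Also $\ell\le dL\le C\xi n^{1/d}$, and only a fraction $O(H^d/n)$ of pairs have $|x-y|\le2\xi H$. Summing over $t$ gives
\begin{equation}
\lambda\lb=H+2\av V+\gamma+O(\lambda+1/H),
\label{mean}
\end{equation}
the lattice counterpart of the result of BR. Since $\log\theta=(d-1)\log R-\log(d-1)!+O(\lambda)$ and $\eta=O(\varepsilon)$, Eq.~(\ref{gap}) follows from Eqs.~(\ref{main}), (\ref{tauexp}) and (\ref{mean}). The constant $\av V$, which we do not know in closed form, cancels.

It remains to prove Eq.~(\ref{main}), and we take the upper bound first. Let $K_1$ be large in terms of $K$, and $K_2$ large in terms of $K_1$. Put $t=\lceil\xi(H+\tau+K_2\eta)\rceil$, which lies in the allowed range by Eq.~(\ref{tauexp}). Choose a grid $X$ that comes within $\lfloor\eta\xi\rfloor$ of every site, with $|X|\le Cn\eta^{-d}\le nH^d$. It suffices to show that $\ell(x,y)\le t$ for all $x,y\in X$ with $|x-y|>t$, since then $D\le t+2\lfloor\eta\xi\rfloor$.

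First explore each $x\in X$ alone. By Eqs.~(\ref{Jp}), (\ref{Wtail}), (\ref{close}) and (\ref{shape}), the probability that some $x\in X$ has $M_x<e^{-a_*-K_1\eta}$ is at most
\[
2|X|\,e^{-J(a_*+(K_1-1)\eta)}+\hbox{negligible}\le CH^{d-c(K_1-1)}.
\]
We discard this event, and explore each pair $x,y$ jointly.

The probability that this exploration is not clean and $\ell(x,y)>t$ is at most $2n^{-1/2}\av{\exp(-WW'e^\tau/2)}$, up to a negligible term. The exponential is below $n^{-2}$ unless $WW'\le4He^{-\tau}=e^{-(2+o(1))R}$. To bound the probability of the latter event, divide the range of $\log W$ into unit intervals and use Eqs.~(\ref{Wtail}) and (\ref{hexp}). By the convexity of $a^d$, the result is at most $\exp[-(2-o(1))\omega R^d]=n^{-2+o(1)}$. Unclean explorations therefore contribute at most $n^{-1/2+o(1)}$ after summing over pairs.

In a clean exploration, $M_x$ and $M_y$ have the values found by exploring alone. The contribution of one pair is thus, up to a negligible term, at most
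\begin{equation}
2\,\big\langle\exp(-WW'e^{\tau+(K_2-1)\eta})\,;\ W,W'\ge e^{-a_*-(K_1+1)\eta}\big\rangle .
\label{trunc}
\end{equation}
Let $a=\min\{a_*,\eta\lfloor(-\log W)_+/\eta\rfloor\}$, and define $a'$ from $W'$ in the same way. The variable $a$ takes at most $CH$ values, each with probability at most $e^{-J(a)}$. On the event in Eq.~(\ref{trunc}) we have $-\log W\le a+(K_1+1)\eta$. By the definition of $\tau$ and Eq.~(\ref{opt}),
\[
e^{\tau-a-a'}\ge2H-J(a)-J(a'),\qquad e^{\tau-a-a'}\ge e^{\tau-2a_*}\ge c\theta .
\]
Writing $K_3=K_2-2K_1-3$, we obtain
\[
WW'e^{\tau+(K_2-1)\eta}\ge e^{\tau-a-a'}(1+K_3\eta)\ge2H-J(a)-J(a')+cK_3\log H .
\]
So Eq.~(\ref{trunc}) is at most $CH^{2-cK_3}n^{-2}$. Its sum over pairs is at most $CH^{2d+2-cK_3}$, which completes the upper bound.

For the lower bound let $(a,a')$ be a maximiser in Eq.~(\ref{tau}), and put
\[
a_1=a-K_1\eta,\qquad a_1'=a'-K_1\eta,\qquad t=\lceil\xi(H+\tau-2K_1\eta)\rceil-1 .
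\]
Let $I$ be the interval $|e^{a_1}M-1|\le C/\theta$, and let $\pi=\Pb(W_r\in I)$. Define $I'$ and $\pi'$ likewise from $a_1'$. By Eqs.~(\ref{Jp}), (\ref{Wtail}) and (\ref{close}),
\[
\pi\ge H^{cK_1-1}e^{-J(a)},\qquad \pi'\ge H^{cK_1-1}e^{-J(a')}.
\]
For $M_x\in I$ and $M_y\in I'$ we have $\mu_{xy}=\mu_0+O(1)$, where by Eq.~(\ref{opt})
\[
\mu_0=e^{\lambda t-H-a_1-a_1'}\le2H-J(a)-J(a')\le C\theta .
\]
Let $w=\av{\exp(-W_rW_r'e^{\lambda t}/n);\,W_r\in I,\,W_r'\in I'}$, so that $w\asymp\pi\pi'e^{-\mu_0}$.

Choose disjoint sets $X$ and $Y$, each with between $nH^{-d-1}$ and $n$ sites, such that all their sites are more than $t$ apart. For $x\in X$ and $y\in Y$, let $E_{xy}$ be the event that the exploration from $x,y$ is clean, $M_x\in I$, $M_y\in I'$ and $\ell(x,y)>t$. Let $Z$ count the events $E_{xy}$ that occur. Equations (\ref{shape})--(\ref{low}) give $\av Z=(1+O(n^{-c}))|X||Y|w$. Since $J(a),J(a')\le H$,
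\begin{equation}
\av Z\ge cH^{2cK_1-2d-4},\qquad |X|\pi\ge H^{cK_1-d-2},\qquad|Y|\pi'\ge H^{cK_1-d-2}.
\label{first}
\end{equation}

To bound $\Pb(E_{xy}\cap E_{x'y'})$ for two different pairs, explore jointly from their $i=3$ or $4$ distinct sites. A clean tree contains every shortcut at its examined sites. By induction on birth time, each tree of the joint exploration is therefore a subtree of the corresponding clean tree, and its value of $M$ is no larger.

If the joint exploration is not clean, all $i$ values of $M$ thus lie below the upper ends of their intervals. Each has $\Pb_0$-probability $n^{-1+o(1)}$ of doing so, because $J(a_1-1)$ and $J(a_1'-1)$ equal $H-O(\theta)$. By Eq.~(\ref{shape}) this case has probability at most $n^{-1/2-i+o(1)}$. There are $O(n^i)$ choices of the sites, so it contributes $n^{-1/2+o(1)}$ to $\av{Z^2}$.

If the joint exploration is clean, the trees are unchanged and Eq.~(\ref{up}) applies to both pairs at once. For $i=4$ it bounds the probability by $(1+O(n^{-c}))w^2$. For $i=3$ the bound is $Cw^2/\pi$ when $x=x'$, and $Cw^2/\pi'$ when $y=y'$. Chebyshev's inequality now gives
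\[
\Pb(Z=0)\le\frac{\av{Z^2}-\av Z^2}{\av Z^2}\le Cn^{-c}+\frac1{\av Z}+\frac C{|X|\pi}+\frac C{|Y|\pi'} .
\]
By Eq.~(\ref{first}) this is below any prescribed inverse power of $H$ when $K_1$ is large. If $Z>0$ then $D>t$, so Eq.~(\ref{main}) is proved.

In summary, we have turned the saturation law proposed by AMP into a statement about all pairs of sites at once, in every dimension $d\ge2$ and uniformly in the shortcut density. A given distance saturates at $\xi(H+G)$, where $G$ stays random on the scale one. The diameter lies higher, by the explicit amount in Eq.~(\ref{gap}), and apart from rounding its fluctuations are a vanishing fraction of $\xi$. At fixed $p$ it is concentrated on two values, in contrast with sparse Erd\H{o}s--R\'enyi graphs. We have not obtained a limit law for $D$, nor a lower bound on its fluctuations. We expect, but have not shown, that for small enough $p$ their true order is $\xi/\theta$, which would make the width in Eq.~(\ref{main}) optimal up to the factor $\log\log B$.

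\end{document}
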